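\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Functions with isotropic sections: a proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Myroshnychenko, Ryabogin and Saroglou proved that a bounded, measurable, even function on $S^{n-1}$, $n\geq 3$, with isotropic restrictions to almost all equators is constant a.e. We give an elementary proof of their theorem. After one change in the order of integration, the hypothesis becomes a two-term recursion for the moments of the function, and the Weierstrass approximation theorem does the rest. The argument applies to every integrable function, even or not. The characterization of balls by completely symmetric sections follows, and in the last section the same recursion is used to recognize affine functions.
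\end{abstract}

\section{Introduction}

\hspace*{1.5em}Throughout, $n\geq 3$, and $\mathbb{R}^n$ carries the usual scalar product $\langle\cdot,\cdot\rangle$, norm $|\cdot|$ and basis $e_1,\dots,e_n$. Its unit sphere is $S^{n-1}$ and its orthogonal group is $O(n)$. The \emph{equator} with pole $u\in S^{n-1}$ is the set $S_u:=S^{n-1}\cap u^{\perp}$. Integrals over a sphere or over $O(n)$ are always taken with respect to the invariant \emph{probability} measure.

This note is concerned with a theorem that was established in \cite{MRS} in order to settle the following problem.

\begin{question}\label{question-main}
Suppose that every central hyperplane section, or every hyperplane projection, of an origin symmetric convex body has the symmetries of a cube. Must the body be a ball?
\end{question}

The answer is yes, and the symmetries matter only through their effect on moments of order at most two. We use the terminology of \cite{MRS}. In the next two definitions, $H$ is a Euclidean space with unit sphere $S$.

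\begin{definition}\label{def-isotropic}
An integrable function $g:S\to\mathbb{R}$ is \emph{isotropic} if $\int_S g(x)\,x\,dx=0$ and $\int_S g(x)\langle b,x\rangle^2dx$ takes the same value for all $b\in S$.
\end{definition}

\begin{definition}\label{def-complete}
A group of orthogonal maps of $H$ is \emph{complete} if balls are the only ellipsoids in $H$ that it leaves invariant.
\end{definition}

The main result of \cite{MRS} (Theorem 1.9 there) is the case of even, essentially bounded $f$ in the following statement.

\begin{theorem}\label{thm-main}
Let $n\geq 3$ and let $f:S^{n-1}\to\mathbb{R}$ be integrable. If $f|_{S_u}$ is isotropic for almost every $u\in S^{n-1}$, then $f$ coincides with a constant almost everywhere.
\end{theorem}

Since evenness is not assumed, the applications follow directly. The first corollary extends \cite[Theorem 1.4]{MRS} from continuous to measurable functions. The second recovers \cite[Corollaries 1.5 and 1.6]{MRS} and answers Question \ref{question-main}.

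\begin{corollary}\label{cor-functions}
Let $f:S^{n-1}\to\mathbb{R}$ be measurable. If, for almost every $u$, the function $f|_{S_u}$ is invariant under a complete group of orthogonal maps of $u^\perp$, then $f$ is constant almost everywhere.
\end{corollary}

\begin{corollary}\label{cor-bodies}
Let $K$ be a star body with continuous radial function (resp.\ a convex body) in $\mathbb{R}^n$. If, for every $u$, the section $K\cap u^\perp$ (resp.\ the orthogonal projection of $K$ onto $u^\perp$) is invariant under a complete group of orthogonal maps of $u^\perp$, then $K$ is a ball centered at the origin.
\end{corollary}

We know of three earlier approaches. The original proof \cite{MRS} attaches a centroid body to $f$. It relies on Minkowski's existence theorem, Weil's formula for the curvature function of a projection body, a case of the Aleksandrov--Fenchel inequality together with its equality condition, and the injectivity of the cosine transform. Purnaras and Saroglou \cite{PS}, who obtained a local version, observed that isotropy on an equator produces an umbilic point on the zonoid generated by $f$. They extend the classical theorem on umbilical hypersurfaces to a non-smooth setting, and the global statement again requires the injectivity of the cosine transform. Finally, the recent paper \cite{MRS2} treats continuous functions with prescribed vanishing Fourier coefficients on all great circles, which covers the continuous even case of Theorem \ref{thm-main} for $n=3$. Its tools are the projections onto the spaces of spherical harmonics, the irreducibility of these spaces, and the values of the associated Legendre functions at zero.

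The proof given here needs none of these results, and no smoothing of $f$. We multiply the isotropy condition on $S_u$ by $\langle a,u\rangle^{2m}$ and integrate in $u$. This gives the recursion (\ref{eq-recursion}), by which all moments of $f$ vanish as soon as its mean does. The two supporting ideas are classical. Lemma \ref{lemma-moments} is the self-adjointness of the spherical Radon transform of Funk \cite{F}, applied to a power of a linear form (see \cite{Gro} for this circle of ideas). The passage from one-dimensional moments to $f$ itself is the moment form of the Cram\'er--Wold argument \cite{CW}. Our contribution is the observation that isotropy turns into a recursion whose coefficients need not even be computed.

Section 2 records two standard facts, Section 3 contains the proofs, and Section 4 is devoted to comments and an extension.

\section{Background}

\hspace*{1.5em}The first fact is that, for every non-negative Borel function $F$ on the set of orthonormal pairs $(x,u)$,
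\begin{equation}\label{eq-fubini}
\int_{S^{n-1}}\int_{S_u}F(x,u)\,dx\,du=\int_{S^{n-1}}\int_{S_x}F(x,u)\,du\,dx\ .
\end{equation}
Indeed, neither side changes when $F(x,u)$ is replaced by $F(Tx,Tu)$ with $T\in O(n)$. Since $O(n)$ is transitive on orthonormal pairs, averaging over $T$ shows that both sides equal $\int_{O(n)}F(Te_1,Te_2)\,dT$. As usual, (\ref{eq-fubini}) extends to signed $F$ for which the integral of $|F|$ is finite. It also shows that a null set meets almost every equator in a null set, and that an integrable function is integrable on almost every equator. In particular, we may take all our functions to be Borel.

The second fact is a reformulation of Definition \ref{def-isotropic}. Let $f|_{S_u}$ be isotropic. Summing over an orthonormal basis of $u^\perp$, we see that the common value of the second moments is $\frac{1}{n-1}\int_{S_u}f\,dx$. Now let $a\in S^{n-1}$. Its projection $b=a-\langle a,u\rangle u$ onto $u^\perp$ satisfies $|b|^2=1-\langle a,u\rangle^2$ and $\langle b,x\rangle=\langle a,x\rangle$ for $x\in S_u$. Therefore
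\begin{align}
\int_{S_u}f(x)\langle a,x\rangle\,dx&=0\ ,\label{eq-first}\\
(n-1)\int_{S_u}f(x)\langle a,x\rangle^2dx&=\big(1-\langle a,u\rangle^2\big)\int_{S_u}f(x)\,dx\ .\label{eq-second}
\end{align}

\section{Proofs}

\hspace*{1.5em}For $a,x\in S^{n-1}$ and $m=0,1,2,\dots$, put
$$s_a(x):=1-\langle a,x\rangle^2\ ,\qquad c_m:=\int_{S^{n-2}}v_1^{2m}\,dv\ .$$
All that we need to know about these constants is the obvious inequality $0<c_{m+1}\leq c_m$.

\begin{lemma}\label{lemma-moments}
If $g$ is integrable on $S^{n-1}$, $a\in S^{n-1}$ and $m\geq 0$, then
$$\int_{S^{n-1}}\langle a,u\rangle^{2m}\int_{S_u}g(x)\,dx\,du=c_m\int_{S^{n-1}}g\,s_a^m\,dx\ .$$
\end{lemma}
\noindent Proof. The projection of $a$ onto $x^\perp$ has squared length $s_a(x)$. Hence $\int_{S_x}\langle a,u\rangle^{2m}du=c_m\,s_a(x)^m$, by rotation invariance. Now apply (\ref{eq-fubini}) to $F(x,u)=g(x)\langle a,u\rangle^{2m}$. $\square$

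\bigskip
\noindent Proof of Theorem \ref{thm-main}: Subtracting a constant preserves the hypothesis, so we assume that $\int_{S^{n-1}}f\,dx=0$ and show that $f=0$ a.e. Fix $a\in S^{n-1}$ and set
$$M_m:=\int_{S^{n-1}}f\,s_a^m\,dx\ ,\qquad N_m:=\int_{S^{n-1}}f(x)\langle a,x\rangle\, s_a(x)^m\,dx\ .$$
Substituting $\langle a,x\rangle^2=1-s_a(x)$ in (\ref{eq-second}) gives, for almost every $u$,
$$(n-1)\int_{S_u}f\,s_a\,dx=\big(n-2+\langle a,u\rangle^2\big)\int_{S_u}f\,dx\ .$$
Multiply by $\langle a,u\rangle^{2m}$ and integrate over $u\in S^{n-1}$. By Lemma \ref{lemma-moments},
\begin{equation}\label{eq-recursion}
(n-1)\,c_m\,M_{m+1}=(n-2)\,c_m\,M_m+c_{m+1}\,M_{m+1}\ .
\end{equation}
Since $(n-1)c_m\geq 2c_m>c_{m+1}$ and $M_0=0$, induction yields $M_m=0$ for all $m$. The same operation applied to (\ref{eq-first}) gives $c_mN_m=0$, so $N_m=0$ for all $m$. (For even $f$, this last point is automatic.)

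The polynomials $(1-t^2)^m$ and $t(1-t^2)^m$ have degrees $2m$ and $2m+1$, so together they span all polynomials in $t$. Consequently,
$$\int_{S^{n-1}}f(x)\langle a,x\rangle^k\,dx=0\ ,\qquad k=0,1,2,\dots,$$
for every unit vector $a$ and, by homogeneity, for every $a\in\mathbb{R}^n$. The left-hand side is a polynomial in $a$ whose coefficients are positive multiples of the integrals of $f$ against the monomials of degree $k$. Thus $f$ is orthogonal to all polynomials. By the Weierstrass theorem it is orthogonal to all continuous functions on $S^{n-1}$, and so $f=0$ a.e. $\square$

\begin{remark}
The assumption $n\geq 3$ enters in the inequality $(n-1)c_m>c_{m+1}$. For $n=2$ every $c_m$ equals $1$ and (\ref{eq-recursion}) says nothing, in agreement with the fact that every even function on the circle then satisfies the hypothesis.
\end{remark}

\noindent Proof of Corollary \ref{cor-functions}: Replacing $f$ by $\arctan f$, we may assume that $f$ is bounded. Let $f|_{S_u}$ be invariant under a complete group $G$. Every $G$-invariant quadratic form $q$ on $u^\perp$ is a multiple of $|b|^2$, because for large $\lambda$ the set $\{b\in u^\perp:q(b)+\lambda|b|^2\leq 1\}$ is a $G$-invariant ellipsoid, hence a ball. (This use of an invariant ellipsoid comes from \cite[Lemma 3.5]{MRS}.) In particular, the forms
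$$b\mapsto\int_{S_u}f(x)\langle b,x\rangle^2dx\qquad\textnormal{and}\qquad b\mapsto\Big(\int_{S_u}f(x)\langle b,x\rangle\,dx\Big)^2$$
are multiples of $|b|^2$. The second has rank at most $1<\dim u^\perp$, so it is zero. Hence $f|_{S_u}$ is isotropic, and Theorem \ref{thm-main} applies. $\square$

\bigskip
\noindent Proof of Corollary \ref{cor-bodies}: Let $f$ be the radial (resp.\ support) function of $K$. Then $f|_{S_u}$ is the radial function of the section (resp.\ the support function of the projection), and it inherits the orthogonal symmetries of that set. By Corollary \ref{cor-functions} and continuity, $f$ is constant. $\square$

\section{Further remarks}

$\S$ 1. It is stated in \cite[Remark 3.4]{MRS} that evenness is indispensable, the example being the support function of a non-spherical body of constant width. That example satisfies the second moment condition of Definition \ref{def-isotropic} on every equator, but not the center of mass condition, so it does not conflict with Theorem \ref{thm-main}. If only the second moment condition is imposed, the correct conclusion is that the even part of $f$ is constant a.e. Indeed, on each equator the even part has the same second moments as $f$ and zero first moments, so Theorem \ref{thm-main} applies to it. That (\ref{eq-first}) eliminates the odd part is not a new phenomenon: it also follows from the classical injectivity of the spherical Radon transform on even functions, applied to the even part of $f(x)\langle a,x\rangle$.

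\bigskip
\noindent $\S$ 2. By \cite[Theorem 1.4]{MRS2}, a continuous function on $S^{n-1}$ is affine if its Fourier coefficients of orders $\pm2$ and $\pm3$ vanish on every great circle. The proof there is a reduction to $n=3$, followed by an argument from representation theory. The three-dimensional case is contained in the next statement, which requires only one more recursion.

\begin{proposition}\label{prop-affine}
Let $n\geq 3$ and let $f:S^{n-1}\to\mathbb{R}$ be integrable. Suppose that, for almost every $u$, the function $f|_{S_u}$ is orthogonal to all homogeneous harmonic polynomials of degrees $2$ and $3$ on $u^\perp$. Then there are $c\in\mathbb{R}$ and $v\in\mathbb{R}^n$ such that $f(x)=c+\langle v,x\rangle$ a.e.
\end{proposition}
\noindent Proof. Affine functions satisfy the hypothesis, since spherical harmonics of different degrees are orthogonal. After subtracting one, we may assume that $\int_{S^{n-1}}f\,dx=0$ and $\int_{S^{n-1}}f(x)\,x\,dx=0$. Fix $a\in S^{n-1}$ and define $M_m$, $N_m$ as in Section 3, so that $M_0=N_0=0$. With $b=a-\langle a,u\rangle u$, the polynomials
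$$(n-1)\langle b,x\rangle^2-|b|^2|x|^2\qquad\textnormal{and}\qquad (n+1)\langle b,x\rangle^3-3|b|^2|x|^2\langle b,x\rangle$$
are harmonic on $u^\perp$. Orthogonality to the first is (\ref{eq-second}), which gives $M_m=0$ for all $m$ as before. Orthogonality to the second reads
$$(n+1)\int_{S_u}f(x)\langle a,x\rangle s_a(x)\,dx=\big(n-2+3\langle a,u\rangle^2\big)\int_{S_u}f(x)\langle a,x\rangle\,dx\ .$$
Multiplying by $\langle a,u\rangle^{2m}$ and using Lemma \ref{lemma-moments}, we obtain
$$(n+1)\,c_m\,N_{m+1}=(n-2)\,c_m\,N_m+3\,c_{m+1}\,N_{m+1}\ .$$
As $(n+1)c_m\geq 4c_m>3c_{m+1}$, all $N_m$ vanish. The last paragraph of the proof of Theorem \ref{thm-main} now shows that $f=0$ a.e. $\square$

\bigskip
\noindent $\S$ 3. Our argument integrates over all poles $u$, and is therefore global. It does not replace the local theorem of \cite{PS}, in which isotropy is assumed only for $u$ in an open set. We do not know whether that theorem has an equally elementary proof.

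\end{document}
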